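\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{exem}[theorem]{Example}

\def\L{\mathcal{L}}
\def\O{\mathcal{O}}
\def\M{\mathcal{M}}
\def\X{\mathbf{X}}
\def\m{\mathfrak{m}}
\def\eps{\varepsilon}
\def\ot{\otimes}
\def\ad#1{\langle #1\rangle}

\title[Finite groups acting on free Lie algebras]{Finite Groups of Automorphisms of Free Lie Algebras over an Arbitrary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every finite group of automorphisms of a free Lie algebra of finite
rank is block triangular in a suitable free basis. There is no hypothesis on the
field or on the group, the automorphisms may be semilinear, and the result also
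holds for free restricted Lie algebras. It follows that the group is linearizable
when its order is invertible, that finite $p$-groups are unitriangular in
characteristic $p$, and that separable forms of free Lie algebras are free. The
proof rests on an inequality for intersection numbers of Fox derivations.
\end{abstract}

\maketitle

\section{Introduction}

The invariant theory of a finite group usually starts from a linear action on the
generators of a free algebra. For polynomial rings this is a real restriction,
since even the symmetric group on three letters has a nonlinearizable action on
four commuting variables \cite{FM}. Naurazbekova and Umirbaev \cite{NU} recently
found such an action on a free metabelian Lie algebra.

For free Lie algebras the corresponding question is recorded as open in \cite{NU}.
Cohn \cite{C64} showed that all automorphisms of these algebras are tame, and in
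rank two they are linear. In rank three, Shevelin \cite{Sh} linearized the
automorphisms of finite order prime to the characteristic over an algebraically
closed field. In that rank the automorphism group is an amalgamated product
\cite{ANU}, and finite groups are linearizable in characteristic zero (see \cite{NU}).

In this paper we answer the question in every finite rank and every
characteristic. We also describe what happens when the characteristic divides the
order of the group, where linearization can fail. Let $G$ be any finite group of
semilinear automorphisms of a free Lie algebra of rank $n$. We show that there are
free generators $z_1,\ldots,z_n$ and positive integers $d_1,\ldots,d_n$ such that
\[
\deg g(z_i)=d_i\qquad\text{for all } g\in G\text{ and all } i,
\]
where the degree is computed by giving $z_i$ the weight $d_i$.

The analogous statement for free groups is the realization theorem of Culler
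\cite{Cu}, Khramtsov \cite{Khr} and Zimmermann \cite{Z}, and we borrow the plan
of our proof from that subject. There, a splitting can be represented by a sphere
in a three-manifold or by a cut in a graph. Two spheres that cross are simplified
by surgery \cite{H,HOP}, and a cut that does not cross its translates is found by
minimizing a submodular count \cite{D,Kr}. A Lie algebra has no such geometry,
so we have to construct algebraic substitutes.

In section \ref{sec:int} we attach to two Fox derivations an ideal of finite
codimension in the dual of the enveloping algebra. Its codimension $i(X,Y)$ plays
the role of an intersection number, and we call $X$ a sphere when $i(X,X)=0$. An
element of the socle of the quotient turns two crossing spheres $X,Y$ into a new
derivation $W$. The central result of the paper is that
\[
2\,i(U,W)\le i(U,X)+i(U,Y)
\]
for every Fox derivation $U$.

In section \ref{sec:spheres} we show that a family of disjoint spheres comes from
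a splitting of the set of generators. In positive characteristic this is a
splitting of the free restricted Lie algebra, and it need not descend to the free
Lie algebra. We characterize the spheres for which it does, and in section
\ref{sec:surgery} we show that this class is closed under surgery. Section
\ref{sec:group} contains the main theorem and its consequences.

\section{Free Lie algebras and Fox derivations}\label{sec:prelim}

Let $k$ be a field of characteristic $p\ge0$ and let $F=k\ad{x_1,\ldots,x_n}$. We
give $F$ the cocommutative Hopf algebra structure in which the $x_i$ are
primitive. The coproduct is written $\Delta u=\sum u_{(1)}\ot u_{(2)}$, the
antipode is $S$, the counit is $\eps$, and $I=\ker\eps$.

Let $L$ be the Lie algebra generated by the $x_i$ and let $P$ be the space of
primitive elements. If $p=0$ then $P=L$. If $p>0$ then $P$ is the free restricted
Lie algebra, $F$ is its restricted enveloping algebra, and $P$ has the linear
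basis $\{b^{p^j}: j\ge0\}$, where $b$ runs over a linear basis of $L$ (see
\cite{B}). In both cases $[P,P]=[L,L]$. The adjoint action
\[
f\cdot a=\sum S(a_{(1)})\,f\,a_{(2)}\qquad(a\in F)
\]
preserves $L$ and $P$.

Throughout, $\L$ stands for either $L$ or $P$. When we speak of $P$ and $p>0$,
subalgebras, automorphisms and freeness are meant in the restricted sense. A
\emph{free basis} of $\L$ is a list of elements of $\L$ that freely generate $F$.
By the Poincar\'e-Birkhoff-Witt (PBW) theorem this is the same as a free
generating set of $\L$. We write $F\ad t$ and $\L\ad t$ for the algebras with one
more primitive generator $t$.

We will use three classical facts.
\begin{enumerate}
\item[(F1)] Subalgebras of $L$ and of $P$ are free \cite{Shi,W,BKS}.
\item[(F2)] If $A$ is a free associative algebra, every submodule of the right
module $A^s$ is free. If the generators of $A$ have positive degrees and the
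submodule is graded, it has a homogeneous basis \cite{C06}.
\item[(F3)] If $n$ elements of $I$ generate $F$, they generate it freely. Indeed,
the endomorphism that they define is bijective on each $I^m/I^{m+1}$.
\end{enumerate}

A \emph{Fox derivation} is a linear map $X:F\to F$ such that
\[
X(uv)=X(u)\,v+\eps(u)\,X(v).
\]
Equivalently, $X(1)=0$ and $X$ is a map of right modules on $I$. Its values on a
free basis can be chosen arbitrarily and determine it. If $X$ vanishes on a Hopf
subalgebra $A$, then
\begin{equation}\label{eq:adj}
X(f\cdot a)=X(f)\,a\qquad(f\in P,\ a\in A).
\end{equation}
A semilinear automorphism $g$ of $\L$ extends to $F$, and it acts on Fox
derivations by $gX=g\circ X\circ g^{-1}$.

\begin{exem}\label{ex:fox}
The derivation $\partial_i$ with $\partial_i(x_j)=\delta_{ij}$ removes the first
letter of a word if that letter is $x_i$, and kills the word otherwise. For $n=3$,
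the Fox derivation that takes the values $1,0,0$ on the free basis
$x_1,\ x_2,\ x_3+[x_1,x_2]$ is $\partial_1-x_2\partial_3$.
\end{exem}

\section{The intersection number of two Fox derivations}\label{sec:int}

\subsection{Double derivations}
A \emph{double derivation} is a linear map $D:F\to F\ot F$ with
$D(uv)=D(u)(1\ot v)+(u\ot1)D(v)$. For two double derivations put
\[
\{D,E\}=(D\ot1)E-(1\ot E)D:F\longrightarrow F\ot F\ot F .
\]
This is one half of the bracket of Van den Bergh \cite{V}, and $\{D,D\}=0$ is the
axiom of an infinitesimal bialgebra \cite{A}. On a product $uv$ the mixed terms of
the two summands cancel, so $\{D,E\}$ is a derivation for multiplication on the
two outer factors. Therefore, for every $\theta$ in the linear dual $\O=F^*$,
\[
D\circ_\theta E=(1\ot\theta\ot1)\{D,E\}
\]
is again a double derivation. For $\eta,\theta\in\O$ we write
$\eta*_D\theta=(\eta\ot\theta)D\in\O$.

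\begin{lemma}\label{lem:assoc}
For double derivations $H,D,E$ and $\eta,\theta\in\O$,
\[
H\circ_\eta(D\circ_\theta E)-(H\circ_\eta D)\circ_\theta E
=H\circ_{\eta*_D\theta}E .
\]
\end{lemma}

\begin{proof}
Consider the following maps from $F$ to $F^{\ot4}$:
\begin{gather*}
a=(H\ot1\ot1)(D\ot1)E,\qquad b=(H\ot E)D,\qquad c=(1\ot1\ot E)(1\ot D)H,\\
d=(1\ot D\ot1)(1\ot E)H,\qquad e=(1\ot D\ot1)(H\ot1)E .
\end{gather*}
The two terms on the left are obtained by applying $1\ot\eta\ot\theta\ot1$ to
$a-b-d+c$ and to $a-e-b+c$. Their difference comes from
$e-d=(1\ot D\ot1)\{H,E\}$.
\end{proof}

Put $\kappa(v)=\sum S(v_{(1)})\ot v_{(2)}$. To a Fox derivation $X$ we associate
\[
D_X(u)=\sum (u_{(1)}\ot1)\,\kappa(Xu_{(2)}).
\]
Since $\kappa(vv')=\sum(Sv'_{(1)}\ot1)\kappa(v)(1\ot v'_{(2)})$, this is a double
derivation. It satisfies $(\eps\ot1)D_X=X$, and $D_X(f)=\kappa(Xf)$ for $f\in P$.
We will write $X$ for $D_X$ in the expressions $\circ_\theta$ and $*_X$.

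\subsection{The ideal of a pair}
The coproduct makes $\O$ a commutative algebra with unit $\eps$ and maximal ideal
$\m=\{\theta:\theta(1)=0\}$. The map $\theta\mapsto\bar\theta=\theta\circ S$ is an
involution of this algebra. We let $\O$ act on $F\ot F$ by
\[
\theta\cdot(a\ot b)=\sum\theta\big(a_{(2)}S(b_{(1)})\big)\,a_{(1)}\ot b_{(2)} .
\]
The bijection $a\ot b\mapsto\sum aS(b_{(1)})\ot b_{(2)}$ carries this to the usual
action $v\mapsto\sum\theta(v_{(2)})v_{(1)}$ on the first factor, and it carries
$\Delta v$ to $1\ot v$. Hence every tensor generates a finite dimensional module
that is killed by a power of $\m$, and the tensors killed by $\m$ are exactly
those of the form $\Delta v$. Exchanging the two factors turns the action of
$\theta$ into that of $\bar\theta$.

For Fox derivations $X,Y$ and $u\in F$ define
\begin{equation}\label{eq:B}
B_{X,Y}(u)=(X\ot1)\Delta(Yu)+(1\ot Y)\Delta(Xu)-(X\ot Y)\Delta u .
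\end{equation}
The last term vanishes when $u$ is primitive. On a product $uv$, the first two
terms give rise to $(1\ot Yu)(X\ot1)\Delta v$ and $(Xu\ot1)(1\ot Y)\Delta v$, and
the third term cancels both. What remains is
\begin{equation}\label{eq:Bcocycle}
B_{X,Y}(uv)=B_{X,Y}(u)\,\Delta v+\eps(u)\,B_{X,Y}(v).
\end{equation}

\begin{lemma}\label{lem:formula}
For $f\in P$ and $\theta\in\O$,
\[
(X\circ_\theta Y)(f)=-(S\ot1)\big(\theta\cdot B_{X,Y}(f)\big).
\]
\end{lemma}

\begin{proof}
Applying $D_X$ to $\sum S(v_{(1)})v_{(2)}=\eps(v)$ gives
\[
\sum D_X(Sv_{(1)})(1\ot v_{(2)})=-\kappa(Xv),
\]
and so $D_X(Sv)=-\sum\kappa(Xv_{(1)})(1\ot Sv_{(2)})$. Let
$\Lambda(a\ot b)=\sum S(a_{(1)})\ot a_{(2)}S(b_{(1)})\ot b_{(2)}$. Then
\begin{align*}
(D_X\ot1)\kappa(Yf)&=-\Lambda\big((X\ot1)\Delta(Yf)\big),\\
(1\ot D_Y)\kappa(Xf)&=\Lambda\big((1\ot Y)\Delta(Xf)\big).
\end{align*}
Thus $\{D_X,D_Y\}(f)=-\Lambda(B_{X,Y}(f))$, and we apply $\theta$ to the middle
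factor.
\end{proof}

By this lemma the set
\[
J(X,Y)=\{\theta\in\O: X\circ_\theta Y=0\}
\]
is the annihilator of the $n$ tensors $B_{X,Y}(x_i)$. It is therefore an ideal of
finite codimension that contains a power of $\m$.

\begin{defn}
The \emph{intersection number} of $X$ and $Y$ is $i(X,Y)=\dim\O/J(X,Y)$. The
derivations are \emph{disjoint} if $i(X,Y)=0$. A \emph{sphere} is a nonzero Fox
derivation that is disjoint from itself. A functional $\theta$ is \emph{extremal}
for $(X,Y)$ if $\theta\notin J(X,Y)$ and $\m\theta\subseteq J(X,Y)$.
\end{defn}

We record the properties that follow at once. By \eqref{eq:Bcocycle}, $X$ and $Y$
are disjoint if and only if $B_{X,Y}$ vanishes on all of $F$, and this can be
tested on any free basis. The definitions do not refer to a basis, so
$i(gX,gY)=i(X,Y)$ for every semilinear automorphism $g$. Since $B_{Y,X}$ is
$B_{X,Y}$ with its factors exchanged, $J(Y,X)=\overline{J(X,Y)}$ and
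$i(Y,X)=i(X,Y)$.

Every $\theta\notin J(X,Y)$ has a multiple that is extremal. If $\theta$ is
extremal then $\theta\cdot B_{X,Y}(x_i)=\Delta v_i$ for some $v_i\in F$, and then
also $\bar\theta\cdot B_{Y,X}(x_i)=\Delta v_i$. Hence $\bar\theta$ is extremal for
$(Y,X)$, and the nonzero Fox derivation $W$ with $W(x_i)=-v_i$ satisfies
\begin{equation}\label{eq:two}
W=X\circ_\theta Y=Y\circ_{\bar\theta}X .
\end{equation}

\begin{exem}
Let $X=\partial_2$ and let $Y=\partial_1-x_2\partial_3$ be as in Example
\ref{ex:fox}. Both are spheres. The values of $B_{X,Y}$ on $x_1,x_2,x_3$ are
$0,0,-1\ot1$. So $J(X,Y)=\m$ and $i(X,Y)=1$. The unit $\eps$ is extremal, and
$X\circ_\eps Y=\partial_3$ is a sphere disjoint from both $X$ and $Y$.
\end{exem}

Each of the two expressions in \eqref{eq:two} gives a bound on the intersection
numbers of $W$, and the error terms of these bounds are opposite.

\begin{theorem}\label{th:ineq}
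Let $X$ and $Y$ be spheres, let $\theta$ be extremal for $(X,Y)$, and let
$W=X\circ_\theta Y$. Then for every Fox derivation $U$,
\[
2\,i(U,W)\le i(U,X)+i(U,Y).
\]
\end{theorem}

\begin{proof}
We first show that $X\circ_\theta W=0$. Put $\psi=\eps*_X\theta$, which lies in
$\m$ because $D_X(1)=0$. Since $X$ is a sphere, Lemma \ref{lem:assoc} gives
$X\circ_\eps W=X\circ_\psi Y$. By Lemma \ref{lem:formula} this says that
$B_{X,W}(x_i)=\psi\cdot B_{X,Y}(x_i)$. Therefore
$X\circ_\theta W=X\circ_{\theta\psi}Y$, and this is zero because $\theta$ is
extremal.

Write $J_X,J_Y,J_W$ for $J(U,X),J(U,Y),J(U,W)$. Let $\eta\in J_X$ and put
$\alpha(\eta)=\eta*_X\theta$. Lemma \ref{lem:assoc}, applied to the triples
$(U,X,Y)$ and $(U,X,W)$, gives
\[
U\circ_{\alpha(\eta)}Y=U\circ_\eta W
\qquad\text{and}\qquad
U\circ_{\alpha(\eta)}W=U\circ_\eta(X\circ_\theta W)=0 .
\]
The second equation says that $\alpha(\eta)\in J_W$. The first says that
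$\alpha(\eta)\in J_Y$ if and only if $\eta\in J_W$. So $\alpha$ induces an
injection
\[
J_X/(J_X\cap J_W)\longrightarrow (J_W+J_Y)/J_Y .
\]
Let $a$ and $b$ be the codimensions of $J_X+J_W$ and of $J_Y+J_W$ in $\O$.
Comparing dimensions, we find
\[
i(U,W)-a\le i(U,Y)-b .
\]
By \eqref{eq:two} we may exchange $X$ and $Y$, which gives
$i(U,W)-b\le i(U,X)-a$. The theorem is the sum of these two inequalities.
\end{proof}

\section{Spheres and free generators}\label{sec:spheres}

A free basis $z_1,\ldots,z_{n-r},y_1,\ldots,y_r$, abbreviated $(z,y)$, is
\emph{adapted} to a Fox derivation $X$ if $X(z_j)=0$ and $X(y_i)\in k\ad z$ for
all $i,j$. In that case $B_{X,X}$ vanishes on the basis, so $X$ is a sphere or
zero. We now prove a converse.

\subsection{Disjoint families}
Let $X_1,\ldots,X_s$ be pairwise disjoint spheres, $s\ge1$, and consider the map
$\X=(X_1,\ldots,X_s):F\to F^s$. Set
\[
K=P\cap\ker\X,\qquad A=\text{the subalgebra of $F$ generated by $K$},
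\]
\[
\M=\X(I),\qquad M=\M\cap A^s .
\]
The first two steps of the next proof are instances of the correspondences of
Newman \cite{N} and Takeuchi \cite{T}. We give the short direct arguments.

\begin{theorem}\label{th:split}
The right $A$-module $M$ is free of a finite rank $r\ge1$, the subalgebra $K$ of
$P$ is free of rank $n-r$, and $M\subseteq\X(P)$. If $z$ is a free basis of $K$,
and $y_1,\ldots,y_r\in P$ are such that $\X y_1,\ldots,\X y_r$ is a basis of $M$,
then $(z,y)$ is a free basis of $P$.
\end{theorem}

\begin{proof}
Disjointness means that for all $u\in F$ and all $a,b$,
\begin{equation}\label{eq:RB}
(X_a\ot X_b)\Delta u=(X_a\ot1)\Delta(X_bu)+(1\ot X_b)\Delta(X_au).
\end{equation}
The space $N=I\cap\ker\X$ is a right ideal, so $K$ is a subalgebra of $P$, and $A$
is its (restricted) enveloping algebra. Choose an ordered basis of a complement of
$K$ in $P$. The PBW monomials $e_\alpha$ in this basis, with exponents less than
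$p$ if $p>0$, form a basis of $F$ as a left $A$-module, and
\[
\Delta e_\alpha=\sum_{\beta\le\alpha}\binom\alpha\beta e_{\alpha-\beta}\ot e_\beta .
\]
Their images are a linear basis of $F/KF$. This is a connected coalgebra whose
space of primitive elements is $P/K$.

We first show that $N=KF$. If $u\in N$, then $(\X\ot\X)\Delta u=0$ by
\eqref{eq:RB}, so $\Delta u\in N\ot F+F\ot N$. Thus $F/KF\to F/N$ is a map of
coalgebras. It is injective on primitive elements, and so it is injective
\cite[Lemma 5.3.3]{M}. In particular the vectors $\X(e_\beta)$ with $\beta\ne0$
are linearly independent.

Next we show that $\M=\bigoplus_\alpha Me_\alpha$. Let
$m=\X u=\sum m_\alpha e_\alpha$ with $m_\alpha\in A^s$. By \eqref{eq:RB} the tensor
\[
(1\ot\X)\Delta m=\sum_{\beta\neq0}
\Big(\sum_{\alpha\ge\beta}\binom\alpha\beta m_\alpha e_{\alpha-\beta}\Big)\ot\X(e_\beta)
\]
belongs to $\M\ot F^s$, so each inner sum belongs to $\M$. Take $\beta$ maximal
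with $m_\beta\ne0$. If $\beta\ne0$, the inner sum is $m_\beta$, and if $\beta=0$
then $m_\beta=m$. In both cases $m_\beta\in M$. We subtract $m_\beta e_\beta$ and
continue by induction on the number of terms.

If $u\in I$ and $\X u\in A^s$, the right side of \eqref{eq:RB} vanishes, because
$\Delta A\subseteq A\ot A$ and $\X(A)=0$. Then $u$ is primitive in $F/N$, so
$u\in P+N$. This proves that $M\subseteq\X(P)$.

By (F1) and (F2), $K$ has a free basis $(z_j)$, we have $A=k\ad z$, and $M$ has a
basis $(\X y_i)$ with $y_i\in P$. For any such choice, $N=\bigoplus z_jF$ and
$I/N\simeq\M=\bigoplus\X(y_i)F$. Hence the $z_j$ and the $y_i$ together form a
basis of the right module $I$. Since $I/I^2$ has dimension $n$, there are $n$ of
them. The subalgebra $P'$ of $P$ that they generate satisfies $P'F=I$, so $P'=P$
by the PBW theorem. They are a free basis by (F3). Finally $r\ge1$ because
$\M\ne0$.
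\end{proof}

\subsection{Descent to the free Lie algebra}
If $p>0$, the basis given by Theorem \ref{th:split} cannot always be chosen in
$L$. Some obstruction is to be expected, since in positive characteristic a Lie
algebra of cohomological dimension one need not be free \cite{ZMU}. We detect
this obstruction by exponentiating the sphere.

Let $\delta$ be the double derivation of $F\ad t$ that vanishes on $F$ and sends
$t$ to $1\ot1$. It is injective on the polynomials of any fixed positive degree
in $t$.

\begin{lemma}\label{lem:exp}
Let $X$ be a sphere. There is a unique linear map
$e_X=\sum_{m\ge0}e^{(m)}:F\to F\ad t$, with $e^{(m)}$ of degree $m$ in $t$, such
that $e^{(0)}$ is the identity and
\begin{equation}\label{eq:rec}
\delta\,e^{(m+1)}=\sum_{i+j=m}(e^{(i)}\ot e^{(j)})D_X\qquad(m\ge0).
\end{equation}
For any free basis $(z,y)$ of $P$ adapted to $X$, it is the algebra homomorphism
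given by $z_j\mapsto z_j$ and $y_i\mapsto y_i+t\cdot X(y_i)$.
\end{lemma}

\begin{proof}
Uniqueness follows from the injectivity of $\delta$. An adapted basis exists by
Theorem \ref{th:split}; let $e$ be the homomorphism that it defines. Both
$\delta e$ and $(e\ot e)D_X$ are derivations along $e$. Both vanish on the $z_j$,
and both send $y_i$ to $\kappa(Xy_i)$. So they are equal, which is \eqref{eq:rec}.
\end{proof}

\begin{defn}
A sphere $X$ is \emph{admissible} for $\L$ if $e_X(\L)\subseteq\L\ad t$.
\end{defn}

A sphere that has an adapted free basis inside $\L$ is admissible. In particular,
every sphere is admissible when $\L=P$.

\begin{exem}
Let $n=2$, $p>0$ and $X=\partial_1+x_1^{p-1}\partial_2$. The basis
$z=x_2-x_1^p$, $y=x_1$ is adapted to $X$. Here $e_X(x_2)=x_2+(x_1+t)^p-x_1^p$
contains the term $t^p$, so $X$ is not admissible for $L$.
\end{exem}

\begin{prop}\label{prop:descent}
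In Theorem \ref{th:split}, assume that $X_1,\ldots,X_s$ are admissible for $\L$.
Then $K\cap\L$ is free of rank $n-r$, its free bases are free bases of $K$, and
each basis of $M$ has the form $\X y_1,\ldots,\X y_r$ with $y_i\in\L$.
\end{prop}

\begin{proof}
We may assume that $p>0$ and $\L=L$. Choose $(z,y)$ as in Theorem \ref{th:split}
for the given basis of $M$, and let $L_0$ be the ordinary Lie algebra that it
generates. We claim that
\begin{equation}\label{eq:L0}
L\subseteq L_0+K .
\end{equation}
Let $T$ be the ordinary Lie algebra generated by $t\cdot F$. Then
$L\ad t=L\oplus T$ and $L_0\ad t=L_0\oplus T$. Write $e_a=e_{X_a}$ and
$v_a(f)=e_a(f)-f$. We have $v_a(f)\in T$ for $f\in L_0$ by Lemma \ref{lem:exp},
and for $f\in L$ by admissibility. The maps $v_a$ vanish on $K$. By the case $m=0$
of \eqref{eq:rec}, their common kernel in $P$ is exactly $K$.

Choose a linear basis $\{b\}$ of $L_0$ that extends one of $L_0\cap K$. Let
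$f\in L$ and write
\[
f=f_0+\sum_{b}\sum_{j\ge1}c_{b,j}\,b^{p^j},\qquad f_0\in L_0 .
\]
Suppose that some $c_{b,j}$ with $b\notin K$ is nonzero, and take the largest such
$j$. Let $Q$ be the span of the $p^i$-th powers of the elements of $L_0\ad t$, for
$0\le i<j$. By Jacobson's formula, the map $v\mapsto v^{p^j}$ on $L_0\ad t$ is
additive modulo $Q$. By the PBW theorem it sends a linear basis to a family that
is independent modulo $Q$. Since $v_a(f)\in T\subseteq Q$, we obtain
\[
\sum_{b\notin K}c_{b,j}\,v_a(b)^{p^j}\in Q\qquad\text{for all }a .
\]
The vectors $(v_1(b),\ldots,v_s(b))$ with $b\notin K$ are linearly independent,
and they remain so when their coordinates are raised to the power $p^j$. Hence
these $c_{b,j}$ all vanish. This contradiction proves \eqref{eq:L0}.

As $[L_0,L_0]\subseteq[P,P]=[L,L]$, it follows that
\begin{equation}\label{eq:L1}
L\subseteq K+\textstyle\sum_i ky_i+[L,L].
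\end{equation}
Apply this to an element of $L$ that is congruent to $y_i$ modulo $I^2$. We find
that $y_i+K$ meets $L$. So we may change each $y_i$ by an element of $K$ and
assume that $y_i\in L$. Then \eqref{eq:L1} holds with $K\cap L$ in place of $K$.

The retraction $F\to A$ that kills the $y_i$ now maps $L$ into
$K\cap L+[K,K]=K\cap L$. Therefore $K\cap L$ generates $A$, and by the PBW theorem
$A$ is its enveloping algebra. By (F1), $K\cap L$ has a free basis, and any free
basis of it generates $A$ freely.
\end{proof}

Thus a sphere is admissible if and only if it has an adapted free basis in $\L$.
In particular, the semilinear automorphisms of $\L$ permute the admissible
spheres.

\section{Surgery of spheres}\label{sec:surgery}

Theorem \ref{th:ineq} holds for every extremal functional. We now show that one
of them produces an admissible sphere. The idea is to make $X$ a partial
derivative by adding a variable, and then to pass to the leading term of $Y$.

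\begin{prop}\label{prop:surgery}
Let $X$ and $Y$ be admissible spheres with $i(X,Y)>0$. There is an extremal
functional $\theta$ for $(X,Y)$ such that $X\circ_\theta Y$ is an admissible
sphere disjoint from $X$.
\end{prop}

\begin{proof}
We first reduce to a special case. Adjoin a generator $w$, and extend $X$ and $Y$
to $F\ad w$ by $X(w)=1$ and $Y(w)=0$. If $(z,y)$ is a free basis of $\L$ adapted
to $X$, then
\[
z_j,\qquad y_i-w\cdot X(y_i),\qquad w
\]
is a free basis of $\L\ad w$. By \eqref{eq:adj}, $X$ kills all of its members
except $w$. The extension of $Y$ is still an admissible sphere, since $w$ may be
added to the first part of an adapted basis.

We have $B_{X,Y}(w)=0$, and the tensors $B_{X,Y}(x_i)$ have not changed. So the
new ideal $J(X,Y)$ is the inverse image of the old one under restriction of
functionals, and extremal functionals restrict to extremal functionals. For such
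a functional, $W=X\circ_\theta Y$ kills $w$ and restricts on $F$ to the
derivation that is obtained from the restricted functional. If $W$ is a sphere
disjoint from $X$, so is its restriction. By \eqref{eq:rec}, the exponential of
the restriction is the restriction of $e_W$. Setting $w=0$ then shows that
admissibility is inherited as well.

We may therefore assume that $\L$ has a free basis $c_1,\ldots,c_{n-1},w$ with
\[
X(c_j)=0,\qquad X(w)=1,\qquad Y(w)=0 .
\]
Grade $F$ by the degree in $w$, and let $C=k\ad{c_1,\ldots,c_{n-1}}$ be the part
of degree zero. Let $d$ be the largest degree of the $Y(c_j)$. If $d$ were zero,
$B_{X,Y}$ would vanish on the basis, so $d\ge1$. Let $\bar Y$ be the component of
$Y$ that raises degrees by $d$.

\smallskip\noindent\emph{The leading term is an admissible sphere.}
The map $B_{\bar Y,\bar Y}$ is the component of degree $2d$ of $B_{Y,Y}=0$, so
$\bar Y$ is a sphere. Give $t$ degree zero in $w$. By induction on $m$, equation
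\eqref{eq:rec} shows that $e_Y^{(m)}$ raises the degree by at most $md$, and that
its component of degree $md$ is $e_{\bar Y}^{(m)}$. As $\L$ and $\L\ad t$ are
graded, $\bar Y$ is admissible.

\smallskip\noindent\emph{A basis for the leading term.}
Let $(z,y)$ be a free basis of $\L$ given by Theorem \ref{th:split} and
Proposition \ref{prop:descent} for the single sphere $\bar Y$. The algebra
$A=k\ad z$ is generated by $P\cap\ker\bar Y$, so it is graded and contains $w$.
Let $\rho:F\to C$ be the homomorphism that sets $w=0$. Then $\rho(A)\subseteq A$
and $\rho(y_i)\in\L$. Also $\bar Y(\rho y_i)\in A$, since it is a homogeneous
component of $\bar Y(y_i)$. The algebra $C=\rho(F)$ is generated by $\rho(A)$ and
the $\rho(y_i)$, so $F$ is generated by $A$ and the $\rho(y_i)$. By (F3) we may
replace $y_i$ by $\rho(y_i)$. The basis is still adapted to $\bar Y$, and now
$y_i\in C$.

The retraction $F\to A$ that kills the $y_i$ preserves degrees. Hence $A$ is
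generated by $A\cap C$ and $w$, and it follows that $D_X(A)\subseteq A\ot A$. Let
$\mathcal U$ be the space of double derivations $E$ such that
\[
E(A)=0\qquad\text{and}\qquad E(y_i)\in A\ot A\ \text{ for all } i .
\]
It contains $D_{\bar Y}$. Since $D_X(A)\subseteq A\ot A$ and $D_X(y_i)=0$, it is
stable under all the operators $E\mapsto X\circ_\eta E$.

\smallskip\noindent\emph{The choice of $\theta$.}
If $E(w)=0$, then $(X\circ_\eta E)(w)=0$ and
\[
(X\circ_\eta E)(c_j)=(T_\eta\ot1)E(c_j),\qquad\text{where } T_\eta=(1\ot\eta)D_X .
\]
The operator $T_\eta$ cuts a word at an occurrence of $w$, in all possible ways,
and applies $\eta$ to the part on the right. It lowers the degree, and every
nonzero element of degree $d$ survives some product of $d$ such operators. The
component of $D_Y(c_j)$ of bidegree $(d,0)$ contains the term $S(\bar Yc_j)\ot1$,
and so it is nonzero for some $j$. Thus we can choose $\eta_1,\ldots,\eta_d$ such
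that
\[
E=X\circ_{\eta_1}\big(\cdots(X\circ_{\eta_d}Y)\cdots\big)\ne0 .
\]
Only the components of bidegree $(d,0)$ contribute. Therefore
$E(c_j)\in C\ot C$, and $E$ does not change when $Y$ is replaced by $\bar Y$. In
particular $E\in\mathcal U$.

Since $X$ is a sphere, Lemma \ref{lem:assoc} shows that $E=X\circ_\eta Y$ for a
single functional $\eta$. Choose $\varphi\in\O$ such that $\theta=\varphi\eta$ is
extremal, and let $W=X\circ_\theta Y$. By Lemma \ref{lem:formula},
\[
\kappa(Wf)=(S\ot1)\big(\varphi\cdot(S\ot1)E(f)\big)\qquad(f\in P).
\]
The action of $\O$ preserves $A\ot A$ and $C\ot C$. It follows that $W(z_j)=0$ and
$W(y_i)\in A$, so $W$ is an admissible sphere. It also follows that $W(w)=0$ and
$W(c_j)\in C$, so $B_{X,W}$ vanishes on the $c_j$ and on $w$. Hence $W$ is
disjoint from $X$.
\end{proof}

\section{The action of a finite group}\label{sec:group}

Given a free basis $z_1,\ldots,z_n$ of $\L$ and positive integers
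$d_1,\ldots,d_n$, the associated \emph{weighted degree} on $F$ is the degree in
which $z_i$ has weight $d_i$.

\begin{theorem}\label{th:main}
Let $k$ be any field, and let $\L$ be a free Lie algebra or a free restricted Lie
algebra of finite rank over $k$. Every finite group $G$ that acts on $\L$ by
semilinear automorphisms preserves the weighted degree associated to some free
basis $z_1,\ldots,z_n$ and some weights $d_1,\ldots,d_n$.
\end{theorem}

In such a basis $G$ is block triangular: each $g(z_i)$ is a linear combination of
the $z_j$ with $d_j=d_i$, plus an element of the subalgebra generated by the $z_j$
with $d_j<d_i$. The theorem will follow by induction from the next lemma, which
combines the results of the last three sections.

\begin{lemma}\label{lem:orbit}
If $n\ge1$, there is an admissible sphere $X$ whose translates $gX$, $g\in G$,
are pairwise disjoint.
\end{lemma}

\begin{proof}
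Admissible spheres exist, for example $\partial_1$. Choose one that minimizes
\[
\Phi(X)=\sum_{g\in G}i(gX,X).
\]
Suppose that $i(X,hX)>0$ for some $h\in G$. Let $W$ be the admissible sphere that
Proposition \ref{prop:surgery} gives for the pair $(X,hX)$. We apply Theorem
\ref{th:ineq} with $U=gW$ and sum over $g$. By the symmetry and the invariance of
intersection numbers,
\[
2\Phi(W)\le\sum_g i(gW,X)+\sum_g i(gW,hX)=2\sum_g i(gX,W).
\]
We then apply it with $U=gX$. For $g=1$ the inequality is strict, since
$i(X,W)=0$ and $i(X,hX)>0$. So
\[
2\sum_g i(gX,W)<\sum_g i(gX,X)+\sum_g i(gX,hX)=2\Phi(X).
\]
Thus $\Phi(W)<\Phi(X)$, a contradiction. Hence $i(gX,g'X)=i(X,g^{-1}g'X)=0$ for
all $g,g'\in G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We use induction on $n$, the case $n=0$ being trivial. Take $X$ as in Lemma
\ref{lem:orbit}, and apply Theorem \ref{th:split} and Proposition
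\ref{prop:descent} to the family $\X=(hX)_{h\in G}$. For $u\in F$ and $g\in G$,
\begin{equation}\label{eq:equiv}
(hX)(gu)=g\big((g^{-1}hX)(u)\big).
\end{equation}
So $K$ and $A$ are stable under $G$, and $G$ acts on $K\cap\L$, which is free of
rank $n-r<n$. By induction $K\cap\L$ has a free basis $z$ and weights such that
$G$ preserves the weighted degree $\nu$ on $A=k\ad z$.

Define the degree of a vector in $A^s$ to be the largest degree of its entries.
The leading forms of the elements of $M$ span a graded submodule of $A^s$. By (F2)
it has a homogeneous basis. Lifting this basis, we obtain a basis $m_1,\ldots,m_r$
of $M$ such that
\begin{equation}\label{eq:reduced}
\nu\Big(\sum_j m_ja_j\Big)=\max_j\big(\nu(m_j)+\nu(a_j)\big)\qquad(a_j\in A).
\end{equation}
Choose $y_i\in\L$ with $\X y_i=m_i$. Then $(z,y)$ is a free basis of $\L$.

Let $g\in G$. By \eqref{eq:equiv}, the vector $\X(gy_i)$ lies in $M$ and has the
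same degree as $m_i$. Write it as $\sum_jm_ja_j$. By \eqref{eq:adj} and
\eqref{eq:reduced},
\[
g(y_i)=\sum_j y_j\cdot a_j+q_{g,i},\qquad
q_{g,i}\in K,\qquad \nu(m_j)+\nu(a_j)\le\nu(m_i).
\]
Take a positive integer $\ell$ that is at least the degree of each of the finitely
many $q_{g,i}$. Keep the weights of the $z_j$, and give $y_i$ the weight
$\ell+\nu(m_i)$. No element of $G$ raises the degree of a generator, so none
raises the degree of any polynomial. Since $G$ is a group, it preserves the degree.
\end{proof}

We end with the consequences announced in the introduction.

\begin{corollary}\label{cor:lin}
Let $G$ be as in Theorem \ref{th:main}, and assume that the subgroup acting
trivially on $k$ has order invertible in $k$. Then $\L$ has a free basis whose
linear span is stable under $G$. In particular, a finite subgroup of
$\operatorname{Aut}_k\L$ of order invertible in $k$ is conjugate to a subgroup of
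$GL_n(k)$.
\end{corollary}

\begin{proof}
Take the basis of Theorem \ref{th:main}. For each weight $d$, let $\L_d$ be the
space of elements of $\L$ of degree at most $d$. Let $Q_d$ be its intersection
with the subalgebra generated by $\L_{d-1}$. Both spaces are stable under $G$, and
the $z_i$ of weight $d$ are a basis of a complement of $Q_d$ in $\L_d$.

By the hypothesis and the surjectivity of the trace of $k$ over $k^G$, there is a
$\lambda\in k$ with $\sum_g g(\lambda)=1$. If $\pi$ is any linear projection of
$\L_d$ onto $Q_d$, then $v\mapsto\sum_g g(\lambda\,\pi(g^{-1}v))$ is a linear
projection onto $Q_d$ that commutes with $G$. Its kernel is a stable complement.
We replace the $z_i$ of weight $d$ by a basis of this complement, for each $d$.
This change is block triangular with invertible blocks, so the result is a free
basis.
\end{proof}

The hypothesis on the order cannot be dropped. If $p>0$, the automorphism that
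fixes $x_1$ and $x_2$ and sends $x_3$ to $x_3+[x_1,x_2]$ has order $p$. It acts
trivially on $I/I^2$, so it is not linear in any free basis. The next corollary
shows that all $p$-groups act in this triangular way.

\begin{corollary}
If $p>0$ and $G$ is a finite $p$-subgroup of $\operatorname{Aut}_k\L$, there is a
free basis $z_1,\ldots,z_n$ such that $g(z_i)-z_i$ lies in the subalgebra generated
by $z_1,\ldots,z_{i-1}$, for all $g\in G$ and all $i$.
\end{corollary}

\begin{proof}
The group $G$ is unitriangular in some basis of each quotient $\L_d/Q_d$. We lift
these bases to the span of the generators of weight $d$, and list them by
increasing $d$.
\end{proof}

\begin{corollary}
Let $\mathfrak g$ be a Lie algebra, or a restricted Lie algebra, over $k$. Suppose
that $\mathfrak g\ot_kk'$ is free of finite rank for some extension field $k'$. If
$k$ is perfect, or if $k'$ is separable and algebraic over $k$, then $\mathfrak g$
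is free.
\end{corollary}

\begin{proof}
The algebra $\mathfrak g$ is finitely generated. So there is a finitely generated
$k$-subalgebra $R$ of $k'$ such that a free basis of $\mathfrak g\ot k'$ lies in
$\mathfrak g\ot R$ and generates it over $R$. The resulting map
$\L\ot R\to\mathfrak g\ot R$ is an isomorphism. Reducing modulo a maximal ideal of
$R$, we see that $\mathfrak g$ becomes free over a finite separable extension of
$k$. We may thus assume that $k'/k$ is a finite Galois extension.

The Galois group acts semilinearly on $\mathfrak g\ot k'$ and faithfully on $k'$.
By Corollary \ref{cor:lin} it stabilizes the span of a free basis. By Galois
descent for vector spaces, this span has a basis contained in $\mathfrak g$. The
corresponding map $\L\to\mathfrak g$ is an isomorphism after extension to $k'$,
and so it is an isomorphism.
\end{proof}

\begin{remark}
Lane \cite{La} and Kharchenko \cite{Kh} proved that the invariants of a linear
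group in a free associative algebra form a free associative algebra. By Corollary
\ref{cor:lin}, the algebra $F^G$ is therefore free for every finite group $G$ of
Hopf algebra automorphisms of $F$ whose order is invertible in $k$. Our argument
uses the coproduct in \eqref{eq:two}, and it does not apply to groups of
automorphisms of $F$ that fail to preserve the primitive elements.
\end{remark}

\end{document}
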